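\documentclass{article}
\usepackage{enumerate}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\Qbar{\overline{\mathbb{Q}}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand\Gr{\mathrm{Gr}}

\begin{document}

\title{On the essential minimum of Grassmannians and other flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the essential minimum of Schmidt's height on the Grassmannian of $k$-dimensional subspaces of $\Qbar^n$, where $k\leq n/2$, has order of magnitude $k\log n$. The main terms of our upper and lower bounds differ by a factor of at most $2$, and they give the asymptotic value $\frac12 k\log n$ whenever $k=o(n)$.

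From this we obtain, up to absolute constants, the essential minimum of every flag variety of a split classical group.

We also construct subspaces of $\Qbar^{2k}$ of dimension $k$ and height $O(k)$ with no vanishing Pl\"ucker coordinate. Hence the points below the essential minimum are not confined to the coordinate hyperplanes, as they are in projective space.
\end{abstract}

\section{Introduction}
The \emph{essential minimum} of a height $h$ on an irreducible variety $X$ over $\Qbar$ is the infimum of the real numbers $T$ for which
$$\{x\in X(\Qbar)\mid h(x)\leq T\}$$
is Zariski dense in $X$.

We study this number for the Grassmannian $\Gr(k,n)$ and the height of subspaces introduced by Schmidt \cite{Schmidt}. If $W\subseteq\Qbar^n$ has dimension $k$ and its Pl\"ucker vector $w$ has coordinates in a number field $K$, then
$$h(W)=\sum_v \frac{[K_v:\Q_v]}{[K:\Q]}\log\|w\|_v .$$
Here $v$ runs over the places of $K$ and $|\cdot|_v$ extends a standard absolute value of $\Q$. The norm $\|\cdot\|_v$ is the maximum norm at finite places and the euclidean norm at infinite places. We denote the essential minimum by $\mu(k,n)$. A subspace and its annihilator have the same height, so $\mu(k,n)=\mu(n-k,n)$. When dealing with $\Gr(k,n)$ we therefore assume
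$$1\leq k\leq l:=n-k.$$

The essential minimum is the largest of the successive minima of Zhang \cite{Zhang}. For toric varieties these minima were determined by Sombra \cite{Sombra} and by Burgos Gil, Philippon and Sombra \cite{BPS}; for instance $\mu(1,n)=\frac12\log n$. For flag varieties over function fields they were determined by Fan, Luo and Qu \cite{FLQ}. In that setting the analogue of $\mu(k,n)$ is zero, because there are no archimedean places.

Over $\Qbar$ there are two elementary estimates,
\begin{equation}\label{easy}
\frac12\log\binom nk\leq \mu(k,n)\leq \frac k2\log(l+1).
\end{equation}
The left-hand side is a lower bound for $h(W)$ if no Pl\"ucker coordinate of $W$ vanishes, by the inequality of the means and the product formula. By Hadamard's inequality, the right-hand side is an upper bound for the height of the row space of $(I_k\,|\,A)$ if the entries of $A$ are roots of unity, and these row spaces are Zariski dense. For $n=2k$ the two sides of (\ref{easy}) have orders $k$ and $k\log k$.
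\begin{enumerate}[]
\item \textbf{Question 1}: What is the order of magnitude of $\mu(k,n)$? In particular, is $\mu(k,2k)=O(k)$?
\end{enumerate}
We do not know of a published conjecture on this question, nor of a published improvement of (\ref{easy}). Zhang's theorem bounds $\mu(k,n)$ from below by the normalized height of $\Gr(k,n)$, for which exact formulas were found by Maillot \cite{Maillot}, Tamvakis \cite{Tamvakis}, and Kaiser and K\"ohler \cite{KK}. However, we are not aware of an estimate for these expressions when $k$ and $n$ grow together. We proceed differently, and prove the following bound.
\begin{thm}\label{lower}
For all $1\leq k\leq n/2$ we have
$$\mu(k,n)\geq \frac{kl}{2(\sqrt k+\sqrt l)^2}\log n-11k.$$
\end{thm}
This answers Question 1.
\begin{cor}\label{order}
For all $1\leq k\leq n/2$ we have
$$\frac{1}{272}\,k\log n\leq\mu(k,n)\leq\frac12\, k\log n.$$
\end{cor}
So matrices of roots of unity give the right order of magnitude, and for $k=1$ they give the exact value.
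\begin{enumerate}[]
\item \textbf{Question 2}: For which $k$ is the upper bound in (\ref{easy}) asymptotically sharp as $n\to\infty$?
\end{enumerate}
To decide this we use Balla\"y's description of the essential minimum in terms of small sections \cite{Ballay}. We only need the following special case of it.
\begin{thm}[Balla\"y, 2021]\label{Bal}
Let $\mathcal X$ be a smooth projective scheme over $\Z$ with geometrically irreducible generic fibre. Let $\mathcal L$ be an ample line bundle on $\mathcal X$ with a smooth, conjugation invariant hermitian metric of positive curvature. If $T$ is smaller than the essential minimum of the associated height, then there are $m\geq1$ and a non-zero $s\in H^0(\mathcal X,\mathcal L^{\otimes m})$ with $\|s\|\leq e^{-mT}$ on $\mathcal X(\C)$.
\end{thm}
It leads to an upper bound whose main term is at most twice that of Theorem \ref{lower}, since $(\sqrt k+\sqrt l)^2\leq 2n$.
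\begin{thm}\label{upper}
For all $1\leq k\leq n/2$ we have
$$\mu(k,n)\leq\frac{kl}{2n}\log l+\frac k2\log2.$$
\end{thm}
\begin{cor}\label{asym}
Let $(k,n)$ run through a sequence with $1\leq k\leq n/2$ and $n\to\infty$. Then $\mu(k,n)\sim\frac12k\log n$ if and only if $k/n\to0$.
\end{cor}
When $k/n$ tends to a positive limit we do not obtain the leading constant. For example, we only show that the limit points of $\mu(k,2k)/(k\log k)$ lie in $[\frac18,\frac14]$.\\

We turn to flags. Let $\mathcal F$ be one of the following varieties:
\begin{itemize}
\item the variety of complete flags $W_1\subset\cdots\subset W_{n-1}$ in $\Qbar^n$, where $n\geq2$;
\item the variety of complete isotropic flags $W_1\subset\cdots\subset W_r$ for the alternating form $\sum_{i\leq r}(x_iy_i'-y_ix_i')$, where $n=2r\geq4$;
\item the variety of complete isotropic flags $W_1\subset\cdots\subset W_r$ for the quadratic form $\sum_{i\leq r}x_iy_i$ or $\sum_{i\leq r}x_iy_i+z^2$, where $n=2r$ or $n=2r+1$ and $r\geq2$.
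\end{itemize}
In the even orthogonal case we take the component containing the flags with $W_r=\{y=0\}$. For non-negative real numbers $a_k$ put
$$h_a=\sum_k a_k\,h(W_k),\qquad |a|=\sum_k a_k\min\{k,n-k\}.$$
Partial flag varieties are covered by letting some of the $a_k$ vanish.
\begin{enumerate}[]
\item \textbf{Question 3}: How does the essential minimum $\mu(\mathcal F,a)$ of $h_a$ depend on $n$ and $a$?
\end{enumerate}
\begin{thm}\label{flags}
In each of these cases
$$\frac1{2700}\,|a|\log n\leq\mu(\mathcal F,a)\leq\frac32\,|a|\log n.$$
\end{thm}
Our last question concerns the position of the small points. In $\Gr(1,n)$, a point of height less than $\mu(1,n)$ always lies on a coordinate hyperplane.
\begin{enumerate}[]
\item \textbf{Question 4}: Must a subspace $W$ with $h(W)<\mu(k,n)$ have a vanishing Pl\"ucker coordinate?
\end{enumerate}
In Section \ref{Q4} we show that the answer is no. In fact, for $n=2k$ the lower bound in (\ref{easy}) is optimal, up to a constant factor, among the subspaces with no vanishing coordinate.

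\section{Proofs of Theorem \ref{lower} and Corollary \ref{order}}
For a $k\times l$ matrix $A$ let $W_A$ be the row space of $(I_k\,|\,A)$. These subspaces form a dense open subset of $\Gr(k,n)$. Up to sign, the Pl\"ucker coordinates of $W_A$ are the minors of $A$ of all sizes, including the empty minor $1$. We write $H_v(A)$ for the $v$-norm of this vector.

We shall construct a polynomial with integer coefficients which vanishes at $A$ whenever $h(W_A)$ is small. Its degree will be large. However, its growth in terms of $H_v(A)$ is controlled by a much smaller quantity. Let $X=(X_{ij})$ be a $k\times l$ matrix of variables.
\begin{definition}
The \emph{rank-one degree} of a polynomial $P(X)$ is the degree in $z$ of
$$P\big((X_{ij}+z\,\xi_i\eta_j)_{i,j}\big),$$
where $z,\xi_1,\dots,\xi_k,\eta_1,\dots,\eta_l$ are further variables.
\end{definition}
A minor of $X$ has rank-one degree at most $1$. Thus a product of at most $m$ minors has rank-one degree at most $m$. We also put
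$$\|P\|=\max\Big\{|P(B)|\ \Big|\ B\in\C^{k\times l},\ \sum_{i,j}|B_{ij}|^2\leq k\Big\}.$$
\begin{lemma}\label{local}
Let $P\in\Z[X]$ have rank-one degree at most $m$. If $A\in\Qbar^{k\times l}$ and $P(A)\neq0$, then
$$m\,h(W_A)\geq-\log\|P\|.$$
\end{lemma}
\begin{proof}
Let $v$ be a place of a number field containing the entries of $A$. Write $A=U\Delta(s)V$, where $\Delta(s)$ is the $k\times l$ diagonal matrix with entries $s_1,\dots,s_k$. If $v$ is finite, we use the Smith normal form, so that $U$ and $V$ are invertible over the valuation ring. If $v$ is infinite, we use the singular value decomposition, so that $U$ and $V$ are unitary. Consider
$$Q(z_1,\dots,z_k)=P(U\Delta(z)V).$$
The matrix $U\Delta(z)V$ is a linear combination of $k$ matrices of rank one, with coefficients $z_1,\dots,z_k$. So $Q$ has degree at most $m$ in each variable.

Let $v$ be finite. Multiplication by $U$ and $V$ does not change the largest absolute value of the minors of a given size. Hence $H_v(A)=\prod_i\max\{1,|s_i|_v\}$. The coefficients of $Q$ are $v$-integral, and therefore $|P(A)|_v\leq H_v(A)^m$.

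Let $v$ be infinite. By the Cauchy--Binet formula,
$$H_v(A)^2=\det(I_k+AA^*)=\prod_i(1+|s_i|^2).$$
On the closed unit polydisc we have $|Q|\leq\|P\|$. If a polynomial $f$ in one variable has degree at most $m$ and is bounded by $c$ on the unit disc, then the maximum principle for $z^mf(1/z)$ gives $|f(z)|\leq c\max\{1,|z|\}^m$. Using this for one variable at a time we find
$$|P(A)|_v\leq\|P\|\prod_i\max\{1,|s_i|\}^m\leq\|P\|\,H_v(A)^m.$$
The lemma now follows from the product formula for $P(A)$.
\end{proof}

Next we show that nearly all monomials of a suitable degree are leading monomials of polynomials of small rank-one degree. By a \emph{path} we mean a sequence of cells of $\{1,\dots,k\}\times\{1,\dots,l\}$ leading from $(1,l)$ to $(k,1)$ with steps $(1,0)$ and $(0,-1)$. For a $k\times l$ matrix $\alpha$ of non-negative reals put
$$L(\alpha)=\max_{\gamma}\sum_{(i,j)\in\gamma}\alpha_{ij},$$
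where $\gamma$ runs over the paths. We order monomials lexicographically, with
$$X_{11}>X_{12}>\cdots>X_{1l}>X_{21}>\cdots>X_{kl}.$$
The leading monomial of a minor is then the product of its diagonal entries. The next argument is familiar from the theory of determinantal ideals; compare Sturmfels \cite{Sturmfels}.
\begin{lemma}\label{chains}
Let $\alpha$ have non-negative integer entries and suppose $L(\alpha)\leq m$. Then $X^\alpha$ is the leading monomial of a product of at most $m$ minors of $X$.
\end{lemma}
\begin{proof}
Take $\alpha_{ij}$ copies of each cell $(i,j)$. Declare a copy of $(i,j)$ to be smaller than a copy of $(i',j')$ if $i<i'$ and $j<j'$. List the cells of an antichain by increasing $i$ and, for equal $i$, by decreasing $j$. Then $j$ never increases along the list, so these cells lie on a path. Thus an antichain has at most $m$ elements. By Dilworth's theorem \cite{Dilworth}, our partially ordered set is a disjoint union of at most $m$ chains. Each chain is the diagonal of a minor, and we take the product of these minors.
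\end{proof}

For independent exponential entries, $L$ is the last passage time of the corner growth model. Its asymptotic value $(\sqrt k+\sqrt l)^2$ goes back to Rost \cite{Rost}. We need a tail bound which is uniform in $k$ and $l$. Such bounds are known, and we include a short proof by the stationary coupling used by Bal\'azs, Cator and Sepp\"al\"ainen \cite{BCS}.
\begin{lemma}\label{tail}
Let $\omega$ be a $k\times l$ matrix of independent exponential random variables of rate $1$. For every $t>0$,
$$\Pr\big(L(\omega)>(\sqrt k+\sqrt l+2t)^2\big)\leq2e^{-t^2}.$$
\end{lemma}
\begin{proof}
After reversing the order of the columns, paths lead from $(1,1)$ to $(k,l)$. Put
$$u=\frac{\sqrt k+t}{\sqrt k+\sqrt l+2t}.$$
Choose exponential variables $\omega_{i0}$ of rate $u$ for $1\leq i\leq k$, and $\omega_{0j}$ of rate $1-u$ for $1\leq j\leq l$, independent of each other and of $\omega$. Define $g_{00}=0$ and
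$$g_{i0}=g_{i-1,0}+\omega_{i0},\quad g_{0j}=g_{0,j-1}+\omega_{0j},\quad g_{ij}=\omega_{ij}+\max\{g_{i-1,j},g_{i,j-1}\}$$
for $i,j\geq1$. Then $L(\omega)\leq g_{kl}$. The increments $I_{ij}=g_{ij}-g_{i-1,j}$ and $J_{ij}=g_{ij}-g_{i,j-1}$ satisfy
$$I_{ij}=\omega_{ij}+(I_{i,j-1}-J_{i-1,j})^+,\qquad J_{ij}=\omega_{ij}+(J_{i-1,j}-I_{i,j-1})^+.$$

Suppose that $I_{i,j-1}$, $J_{i-1,j}$ and $\omega_{ij}$ are independent exponential variables of rates $u$, $1-u$ and $1$. Then for $b,c\geq0$ we have
\begin{align*}
\mathbb E\,e^{-bI_{ij}-cJ_{ij}}&=\frac1{1+b+c}\Big((1-u)\frac u{u+b}+u\,\frac{1-u}{1-u+c}\Big)\\
&=\frac u{u+b}\cdot\frac{1-u}{1-u+c}.
\end{align*}
So $(I_{ij},J_{ij})$ has the same law as $(I_{i,j-1},J_{i-1,j})$. Now start from the list $I_{10},\dots,I_{k0},J_{01},\dots,J_{0l}$ and run through the cells $(i,j)$ in lexicographic order. At the cell $(i,j)$ replace $(I_{i,j-1},J_{i-1,j})$ by $(I_{ij},J_{ij})$. Each step uses a new variable $\omega_{ij}$, so the joint law of the list never changes. In particular $J_{k1},\dots,J_{kl}$ are independent and exponential of rate $1-u$.

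If $S$ is a sum of $d$ independent exponential variables of rate $1$ and $y>1$, then Chernoff's bound gives
$$\Pr(S>yd)\leq e^{-d(y-1-\log y)}\leq e^{-d(\sqrt y-1)^2}.$$
Hence $\Pr(S>(\sqrt d+t)^2)\leq e^{-t^2}$. We apply this separately to the two sums in
$$g_{kl}=\sum_{i=1}^k\omega_{i0}+\sum_{j=1}^lJ_{kj}.$$
Outside an event of probability at most $2e^{-t^2}$ we get
\[
g_{kl}\leq\frac{(\sqrt k+t)^2}{u}+\frac{(\sqrt l+t)^2}{1-u}=(\sqrt k+\sqrt l+2t)^2.\qedhere
\]
\end{proof}

We can now construct the auxiliary polynomial. Put
$$N=kl,\qquad D=nN,\qquad t=\sqrt{10\log n},$$
$$m=\big\lfloor(n+1)(\sqrt k+\sqrt l+2t)^2\big\rfloor.$$
\begin{lemma}\label{aux}
There is a non-zero homogeneous polynomial $P$ of degree $D$, with coefficients in $\{-1,0,1\}$ and of rank-one degree at most $m$, such that
$$\log\|P\|\leq-\frac D2(\log n-6).$$
\end{lemma}
\begin{proof}
The number of monomials of degree $D$ is
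$$M=\binom{N+D-1}{D}=\frac1{n+1}\binom{N+D}{D}\leq2^{N+D-1}.$$
Call such a monomial $X^\alpha$ \emph{bad} if $L(\alpha)>m$, and let $R$ be the number of bad monomials.

We first bound $R$. With $\omega$ as in Lemma \ref{tail} put
$$\beta_{ij}=\Big\lfloor\frac{\omega_{ij}}{\log(1+1/n)}\Big\rfloor\leq(n+1)\,\omega_{ij}.$$
Since $L(\beta)$ is an integer, Lemma \ref{tail} gives $\Pr(L(\beta)>m)\leq2n^{-10}$. The $\beta_{ij}$ are independent, and they take the value $a$ with probability $(1-q)q^a$, where $q=n/(n+1)=D/(N+D)$. So each $\alpha$ of degree $D$ occurs with probability $(1-q)^Nq^D$. The term with $q^D$ is the largest in the binomial expansion of $((1-q)+q)^{N+D}$, and hence
$$(1-q)^Nq^D\geq\frac1{(n+1)(N+D+1)M}.$$
As $n\geq2$ and $N\leq n^2/4$, we have $N+D+1\leq n^3/2$ and $N+2D\leq n^3$. Therefore $R\leq2n^{-6}M$ and
\begin{equation}\label{few}
R\,(N+2D)\leq2n^{-3}M\leq M/4.
\end{equation}

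Next we choose the monomials which may occur in $P$. For a fixed cell, the sum of $\binom{\alpha_{ij}}2$ over all $\alpha$ of degree $D$ is the coefficient of $z^D$ in $z^2(1-z)^{-N-2}$. This coefficient equals
$$\binom{N+D-1}{N+1}=\frac{D(D-1)}{N(N+1)}\,M\leq n^2M.$$
So the mean value of $\sum_{i,j}\binom{\alpha_{ij}}2$ is at most $nD$. Call $X^\alpha$ \emph{light} if this sum is at most $2nD$. At least $M/2$ monomials are light. Write $\alpha!=\prod_{i,j}\alpha_{ij}!$. From $\log b\leq\log n+(b-1)/n$ we get $\log a!\leq a\log n+\binom a2/n$. Thus every light monomial satisfies
\begin{equation}\label{light}
\alpha!\leq(e^2n)^D.
\end{equation}

A form $P=\sum_\alpha c_\alpha X^\alpha$ of degree $D$ has rank-one degree at most $m$ if and only if certain linear forms in the $c_\alpha$ vanish. These linear forms are the coefficients, in $P((X_{ij}+z\xi_i\eta_j))$, of the monomials of degree greater than $m$ in $z$. Their own coefficients are integers between $0$ and $2^D$. By Lemma \ref{chains}, every monomial which is not bad is the leading monomial of a solution. So the system has rank at most $R$, and it is equivalent to a subsystem of at most $R$ equations.

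There are at least $2^{M/2}$ polynomials with coefficients in $\{0,1\}$ which involve only light monomials. On them each of our linear forms takes at most $2^DM+1\leq2^{N+2D}$ values. By (\ref{few}), two distinct such polynomials give the same values to all forms of the subsystem. Let $P$ be their difference. It is non-zero and has rank-one degree at most $m$.

Finally, let $\sum|B_{ij}|^2\leq k$. By the Cauchy--Schwarz inequality, the multinomial theorem and (\ref{light}),
$$|P(B)|^2\leq\Big(\sum_\alpha c_\alpha^2\,\alpha!\Big)\Big(\sum_\alpha\frac{|B^\alpha|^2}{\alpha!}\Big)\leq M(e^2n)^D\,\frac{k^D}{D!}.$$
We have $M\leq4^D$, $D!\geq(D/e)^D$, $D=nkl$ and $l\geq n/2$. Hence
$$|P(B)|^2\leq(4e^3/l)^D\leq(8e^3/n)^D.$$
Since $8e^3<e^6$, the lemma is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Put $E=kl/(2(\sqrt k+\sqrt l)^2)$, so that $E\leq k/2$. Heights of subspaces are non-negative, so we may assume $\log n>6$. Let $P$ be as in Lemma \ref{aux}. The subspaces $W_A$ with $P(A)\neq0$ form a dense open set, and Lemma \ref{local} yields
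$$\mu(k,n)\geq\frac D{2m}(\log n-6)\geq\theta E(\log n-6),$$
where
$$\theta=\frac n{n+1}\Big(1+\frac{2t}{\sqrt k+\sqrt l}\Big)^{-2}.$$
From $\sqrt k+\sqrt l\geq\sqrt n$ we get $0\leq1-\theta\leq1/n+4t/\sqrt n$. Moreover, $(\log n)/n<0.37$ and $(\log n)^{3/2}/\sqrt n\leq(3/e)^{3/2}<1.16$. It follows that
$$(1-\theta)\log n\leq0.37+4\sqrt{10}\cdot1.16<16.$$
Thus $\mu(k,n)\geq E\log n-22E\geq E\log n-11k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{order}]
The upper bound is contained in (\ref{easy}). As $\binom nk\geq2^k$, the lower bound in (\ref{easy}) gives $k\leq3\mu(k,n)$. We also have $E\geq kl/(4n)\geq k/8$. So Theorem \ref{lower} gives
\[
\frac k8\log n\leq\mu(k,n)+11k\leq34\,\mu(k,n).\qedhere
\]
\end{proof}

\section{Proofs of Theorem \ref{upper} and Corollary \ref{asym}}
In view of Theorem \ref{Bal} it is enough to show that no integral section is too small. The gain over (\ref{easy}) comes from choosing the chart after the section is given.
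\begin{proof}[Proof of Theorem \ref{upper}]
Let $T<\mu(k,n)$. We apply Theorem \ref{Bal} to the Grassmannian over $\Z$ and its Pl\"ucker bundle with the Fubini--Study metric. The resulting section is a non-zero polynomial $s(Y)$, with integer coefficients, in the entries of a $k\times n$ matrix $Y$. For some $m\geq1$ it satisfies
\begin{equation}\label{section}
s(gY)=\det(g)^m s(Y),\qquad |s(Y)|\leq e^{-mT}\det(YY^*)^{m/2}
\end{equation}
for all $g\in\mathrm{GL}_k(\C)$ and $Y\in\C^{k\times n}$.

Decompose $s$ into parts which are homogeneous in each column of $Y$. Each part is a Fourier coefficient for the action which multiplies the columns by complex numbers of modulus one. This action preserves $YY^*$ and commutes with $\mathrm{GL}_k(\C)$. So each part again satisfies (\ref{section}), and it has integer coefficients. We may therefore assume that $s$ is homogeneous of degree $d_j$ in the $j$-th column. Then $d_1+\cdots+d_n=km$. After permuting the columns we may also assume $d_1\geq\cdots\geq d_n$, so that
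$$d:=d_{k+1}+\cdots+d_n\leq\frac{klm}n.$$

The polynomial $P(X)=s(I_k\,|\,X)$ is non-zero, is homogeneous of degree $d$, and has integer coefficients. By Parseval's identity there is a matrix $Z$ with entries of modulus one such that $|P(Z)|\geq1$. The rows of $Y=(I_k\,|\,l^{-1/2}Z)$ have length $\sqrt2$, so Hadamard's inequality gives $\det(YY^*)\leq2^k$. Now (\ref{section}) shows that
$$l^{-d/2}\leq|s(Y)|\leq e^{-mT}\,2^{km/2}.$$
Hence $T\leq\frac{kl}{2n}\log l+\frac k2\log2$, as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{asym}]
Put $x=k/n$. Theorems \ref{lower} and \ref{upper} give
$$\frac{1-x}{1+2\sqrt{x(1-x)}}-\frac{22}{\log n}\leq\frac{2\mu(k,n)}{k\log n}\leq1-x+\frac{\log2}{\log n}.$$
So the middle term tends to $1$ if and only if $x\to0$.
\end{proof}

\section{Answer to Question 3}
Here we prove Theorem \ref{flags}. We use Corollary \ref{order} in the following form: for $1\leq k\leq n-1$, the inequality
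\begin{equation}\label{open}
h(W)\geq\frac1{300}\min\{k,n-k\}\log n
\end{equation}
holds on a dense open subset of $\Gr(k,n)$.

For the upper bound we use a consequence of Hadamard's inequality. Suppose that $W\subseteq\Qbar^n$ has a basis whose entries are algebraic integers with all conjugates of modulus at most $n$. Then
\begin{equation}\label{basis}
h(W)\leq\frac32(\dim W)\log n.
\end{equation}

We begin with the variety of all complete flags. Each map $\mathcal F\to\Gr(k,n)$ is surjective. So (\ref{open}) holds for all the $W_k$ simultaneously on a dense open subset of $\mathcal F$, and this gives the lower bound.

Put $r=\lfloor n/2\rfloor$. Let $A$ be an $r\times(n-r)$ matrix, and let $B\in\mathrm{GL}_r$ and $C\in\mathrm{GL}_{n-r}$. For $k\leq r$ let $W_k$ be spanned by the first $k$ rows of $B(I_r\,|\,A)$. For $k>r$ let $W_k$ be the annihilator of the first $n-k$ rows of $C(-A^{\mathsf T}\,|\,I_{n-r})$. In this way we obtain every flag for which $W_r$ lies in the standard chart. Tuples of roots of unity are Zariski dense in affine space. So we still obtain a dense set of flags if the entries of $A$, $B$ and $C$ are roots of unity. For these flags (\ref{basis}) applies to $W_k$ if $k\leq r$, and to its annihilator if $k>r$. Thus $h_a\leq\frac32|a|\log n$ on a dense set.

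Now let $\mathcal F$ be a variety of isotropic flags. The maximal isotropic subspaces which project isomorphically onto the $x$-coordinates are the row spaces of the following matrices $\Omega$:
\begin{itemize}
\item $\Omega=(I_r\,|\,S)$ with $S$ symmetric, in the symplectic case;
\item $\Omega=(I_r\,|\,S)$ with $S$ alternating, in the even orthogonal case;
\item $\Omega=(I_r\,|\,S-bb^{\mathsf T}\,|\,b)$ with $S$ alternating and $b$ a column vector, in the odd orthogonal case.
\end{itemize}
For $B\in\mathrm{GL}_r$ let $W_k$ be spanned by the first $k$ rows of $B\Omega$. These flags form a dense open subset of $\mathcal F$. Let the entries of $B$ and $b$, and the free entries of $S$, be roots of unity. Then we get a dense set of flags for which the entries of $B\Omega$ are algebraic integers with conjugates of modulus at most $2r\leq n$. The upper bound follows from (\ref{basis}).

For the lower bound fix $k\leq r$ and put $k'=\min\{k,\lfloor r/2\rfloor\}$, so that $k'\geq k/3$. On a dense open subset of $\mathcal F$ we have $W_k=W_A$ for a unique matrix $A$. Let $A'$ be the $k'\times(r-k')$ submatrix of $A$ formed by its first $k'$ rows and by the columns belonging to $y_{k'+1},\dots,y_r$. Every minor of $A'$ is a minor of $A$, so $h(W_k)\geq h(W_{A'})$. Taking $B=I_r$ and $b=0$ above gives $A'=(S_{ij})_{i\leq k'<j}$, which is an arbitrary matrix. Hence the rational map sending a flag to $W_{A'}\in\Gr(k',r)$ is dominant. Since $n\leq2r+1\leq r^3$, we conclude from (\ref{open}) that
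$$h(W_k)\geq\frac{k'\log r}{300}\geq\frac{k\log n}{2700}$$
on a dense open subset of $\mathcal F$. Multiplying by $a_k$ and summing over $k$ completes the proof of Theorem \ref{flags}.

\section{Answer to Question 4}\label{Q4}
A \emph{$k$-superconcentrator} is a finite directed acyclic graph with $k$ inputs and, disjoint from them, $k$ outputs, which has the following property. For every $j\leq k$, any $j$ inputs can be joined to any $j$ outputs, in some order, by $j$ vertex-disjoint directed paths. We use the following result from \cite{Valiant}.
\begin{theorem}[Valiant, 1976]\label{super}
There is an absolute constant $c$ such that for every $k$ there is a $k$-superconcentrator with at most $ck$ edges.
\end{theorem}
The connection between these graphs and matrices with no vanishing minor is well known in complexity theory. We only add an estimate for the height.
\begin{theorem}\label{mds}
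For every $k$ there is a subspace $W\in\Gr(k,2k)(\Qbar)$ with no vanishing Pl\"ucker coordinate and with $h(W)\leq ck\log2$.
\end{theorem}
\begin{proof}
Take a graph as in Theorem \ref{super} and attach a variable to each edge. The weight of a set of edges is the product of their variables. Let $A_{ij}$ be the sum of the weights of the directed paths from the $i$-th input to the $j$-th output.

By Lindstr\"om's lemma \cite{Lindstrom}, the minor of $A$ with row set $I$ and column set $J$ is a signed sum of the weights of the systems of vertex-disjoint paths from $I$ to $J$. Such a system, together with $I$ and $J$, is determined by its set of edges. So there is no cancellation, and every minor is a non-zero polynomial with coefficients $\pm1$. Moreover, all the minors together, including the empty one, have at most $2^{ck}$ terms.

Specialize the variables to roots of unity in such a way that no minor vanishes. Then $H_v(A)=1$ at finite places and $H_v(A)\leq2^{ck}$ at infinite places. Hence $W=W_A$ has the required properties.
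\end{proof}
By Corollary \ref{order} these subspaces satisfy $h(W)/\mu(k,2k)\to0$ as $k\to\infty$. So the answer to Question 4 is negative for $n=2k$ and all large $k$.

\begin{thebibliography}{99}
\bibitem{BCS} M. Bal\'azs, E. Cator, T. Sepp\"al\"ainen, \textit{Cube root fluctuations for the corner growth model associated to the exclusion process}. Electron. J. Probab. 11 (2006), 1094--1132.
\bibitem{Ballay} F. Balla\"y, \textit{Successive minima and asymptotic slopes in Arakelov geometry}. Compos. Math. 157 (2021), 1302--1339.
\bibitem{BPS} J. I. Burgos Gil, P. Philippon, M. Sombra, \textit{Successive minima of toric height functions}. Ann. Inst. Fourier 65 (2015), 2145--2197.
\bibitem{Dilworth} R. P. Dilworth, \textit{A decomposition theorem for partially ordered sets}. Ann. of Math. 51 (1950), 161--166.
\bibitem{FLQ} Y. Fan, W. Luo, B. Qu, \textit{Arakelov geometry on flag varieties over function fields and related topics}. Preprint, 2024.
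\bibitem{KK} C. Kaiser, K. K\"ohler, \textit{A fixed point formula of Lefschetz type in Arakelov geometry III: representations of Chevalley schemes and heights of flag varieties}. Invent. Math. 147 (2002), 633--669.
\bibitem{Lindstrom} B. Lindstr\"om, \textit{On the vector representations of induced matroids}. Bull. London Math. Soc. 5 (1973), 85--90.
\bibitem{Maillot} V. Maillot, \textit{Un calcul de Schubert arithm\'etique}. Duke Math. J. 80 (1995), 195--221.
\bibitem{Rost} H. Rost, \textit{Non-equilibrium behaviour of a many particle process: density profile and local equilibria}. Z. Wahrsch. Verw. Gebiete 58 (1981), 41--53.
\bibitem{Schmidt} W. M. Schmidt, \textit{On heights of algebraic subspaces and diophantine approximations}. Ann. of Math. 85 (1967), 430--472.
\bibitem{Sombra} M. Sombra, \textit{Minimums successifs des vari\'et\'es toriques projectives}. J. Reine Angew. Math. 586 (2005), 207--233.
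\bibitem{Sturmfels} B. Sturmfels, \textit{Gr\"obner bases and Stanley decompositions of determinantal rings}. Math. Z. 205 (1990), 137--144.
\bibitem{Tamvakis} H. Tamvakis, \textit{Height formulas for homogeneous varieties}. Michigan Math. J. 48 (2000), 593--610.
\bibitem{Valiant} L. G. Valiant, \textit{Graph-theoretic properties in computational complexity}. J. Comput. System Sci. 13 (1976), 278--285.
\bibitem{Zhang} S. Zhang, \textit{Positive line bundles on arithmetic varieties}. J. Amer. Math. Soc. 8 (1995), 187--221.
\end{thebibliography}
\end{document}
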